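# Attaining the optimal quantum interferometer with polylogarithmically many collective gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Programmable quantum sensors use collective rotations and one-axis twists to approximate the best Ramsey interferometer allowed by quantum mechanics. A 26-ion experiment has come within a factor 1.45 of this optimum, but it has remained open what circuit depth closes the gap as the atom number $N$ grows. Here we prove that $(\ln N)^{O(1)}$ of these gates bring the factor to $1+o(1)$, using one collective spin measurement and a linear estimator. The sequence has root mean squared error at most $(1+o(1))\pi/N$ on a phase interval that tends to $(-\pi,\pi)$. With a prior-dependent estimator, the same sequence is asymptotically optimal for every Gaussian prior of width $1/N\ll\delta\phi\le\pi$, including phase slips. Its total twisting angle is $(\ln N)^{O(1)}/N$, which is minimal up to logarithmic factors. The proof rests on a compilation theorem for collective spins and on two explicit Hamiltonians that prepare the probe and measure its phase. The results are asymptotic and assume ideal gates.

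## I. Introduction

An atomic clock must estimate, in a single shot, a phase that may lie anywhere in a wide interval. The best possible device for this task is the optimal quantum interferometer (OQI) [1]. For wide priors without phase slips it combines a sine state with a measurement in the Fourier basis [2], and its error approaches the $\pi$-corrected Heisenberg limit $\pi/N$ [3]. Efficient circuits for this measurement are known when qubits can be addressed individually [4]. Many atomic sensors offer only collective control.

Kaubruegger et al. proposed approximating the OQI by variational circuits of collective gates [5]. Marciniak et al. implemented the proposal and reached a factor 1.45(1) from the optimum with 26 ions [6]. More general twisting circuits [7] and quantum deamplification [8] have since reduced the required resources. The evidence that such circuits approach the OQI is numerical and concerns finite $N$. General constructions for collective spins [9] have a depth that grows polynomially with $N$.

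Other schemes change the resources. Blocks of GHZ states with adaptive local readout need only logarithmic depth and have a numerical overhead of about 1.56 [10]. Adaptively measured squeezed ensembles approach Heisenberg scaling [11], with mean squared error $N^{-17/9}$ or $N^{-53/27}$ for two or three twists in the last ensemble [12]. Continuous dissipative squeezing gives a rescaled mean squared error of about $\pi(\ln N+3.3)/2N^2$ [13].

Here we show that the overhead can be removed entirely at polylogarithmic depth. We use a single ensemble and the collective gates of Ref. [6], with no ancillas, addressing or feedback. We know of no earlier proof, at this depth and with these resources, even of Heisenberg scaling over a fixed phase range.

### Optimal quantum interferometry

The sensor consists of $N$ qubits with collective spin $\mathbf J$, initially polarized along $+x$. A *gate* is a collective rotation about any axis, or a twist $\mathcal T_z(\chi)=e^{-i\chi J_z^2}$ of either sign. The *total twisting angle* of a circuit is $\sum|\chi|$.

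An entangling circuit $\mathcal U_{\rm En}$ is followed by the phase imprint $e^{-i\phi J_z}$, a decoding circuit $\mathcal U_{\rm De}$, and a measurement of $J_z$ with outcome $m$. For an estimator $\phi_{\rm est}(m)$ and a centred Gaussian prior $P_\delta$ of width $\delta\equiv\delta\phi$, define

$$
{\rm MSE}(\phi)=\sum_m p(m|\phi)[\phi_{\rm est}(m)-\phi]^2,\qquad (\Delta\phi)^2=\int P_\delta(\phi)\,{\rm MSE}(\phi)\,d\phi .
$$

The minimum of $\Delta\phi$ over all states, measurements and estimators is $\Delta\phi_{\rm OQI}$. The factor quoted in Ref. [6] compares the two devices, each at its best prior width:

$$
\Gamma_N=\frac{\inf_{0<\delta\le\pi}\Delta\phi/\delta}{\inf_{0<\delta\le\pi}\Delta\phi_{\rm OQI}/\delta}. \tag{1}
$$

## II. Results

### Reaching the $\pi$-corrected Heisenberg limit

**Theorem 1.** There is an absolute constant $c$ such that the following holds for all sufficiently large $N$ and all $\eta$ with $N^{-1/c}\le\eta\le1/\ln N$. There are circuits $\mathcal U_{\rm En}$ and $\mathcal U_{\rm De}$, with at most $\eta^{-c}$ gates and total twisting angle at most $\eta^{-c}/N$, for which the linear estimator $\phi_{\rm est}=2\pi m/(N+1)$ satisfies

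$$
\sqrt{{\rm MSE}(\phi)}\le(1+3\eta)\frac{\pi}{N}\qquad\text{for all }|\phi|\le(1-2\eta)\pi . \tag{2}
$$

The choice $\eta=(\ln N)^{-2}$ gives polylogarithmic depth. Any sequence with error $O(1/N)$ on a fixed interval needs a total twisting angle of at least $(\ln N-O(1))/N$ (Methods M8), so the interaction time is also nearly minimal.

The construction has a geometric description. With its poles and one meridian removed, the Bloch sphere is a square whose coordinates are the population imbalance and the phase. The entangler stretches the coherent state along the first coordinate until it has a sine profile. The decoder turns almost the whole square by $90^\circ$, converting phase into population. A rigid rotation would push the corners out of the square. We instead use a flow with rounded square orbits, timed so that every orbit in the bulk completes exactly a quarter turn.

### Closing the gap to the optimal quantum interferometer

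Let $\theta\in[-\pi,\pi)$ be $\phi$ modulo $2\pi$. Under the prior, define

$$
g(\theta)=\mathbb E[\phi\,|\,\theta],\qquad \mathcal S(\delta)=\mathbb E\,[\phi-g(\theta)]^2 .
$$

Thus $\mathcal S$ is the phase slip error that remains even when $\theta$ is known exactly.

**Theorem 2.** Take the circuits of Theorem 1 with $\eta=(\ln N)^{-2}$.

(a) With the linear estimator, $\Gamma_N\to1$. The numerator and denominator of Eq. (1) both equal $(2+o(1))\sqrt{\ln N}/N$.

(b) With the estimator $g(2\pi m/(N+1))$, and uniformly for $C_0/N\le\delta\le\pi$ with $C_0$ an absolute constant, both $(\Delta\phi)^2$ and $(\Delta\phi_{\rm OQI})^2$ equal

$$
\left[\frac{\pi^2}{N^2}+\mathcal S(\delta)\right]\left[1+O\!\left(\frac1{\ln N}+\frac1{(N\delta)^{1/3}}\right)\right]. \tag{3}
$$

The circuits do not depend on the prior. A change in Ramsey time or laser noise therefore affects only the classical estimator. Equation (3) also gives a rigorous form to the combination of $\pi$-corrected limit and phase slips used as a benchmark in Ref. [5].

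### Compiling collective Hamiltonians

A generic unitary on the symmetric subspace has about $N^2$ parameters and needs $\Omega(N^2)$ gates. Evolutions generated by polynomials of low degree are much cheaper.

**Theorem 3.** There is an absolute constant $c_1$ such that the following holds for all sufficiently large $N$ and $\ln N\le\Lambda\le N^{1/c_1}$. Let $H(t)$ be a piecewise continuous Hermitian operator on the symmetric subspace. Suppose it is a polynomial in $\mathbf J$ of degree at most $\Lambda$, and that $\int\|H(t)\|dt\le\Lambda N$. Up to a global phase, its propagator is within $N^{-10}$ in operator norm of a circuit with at most $\Lambda^{c_1}$ gates and total twisting angle at most $\Lambda^{c_1}/N$.

Two short twists enclosing a rotation produce a generator with an appreciable component of any chosen multipole rank. Rotated copies of these generators reproduce $H$ to first order. The remaining error is quadratic and is corrected in the same way.

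This is a Newton iteration of the kind used in KAM theory [14], and it is close in spirit to the Solovay–Kitaev recursion [15]. Murota, Dai and Koczor recently obtained product formulae with polylogarithmic overhead for sums of a fixed number of available generators [16]. Here the growing set of generators must itself be synthesized, and our proof does not use their result. Interaction times of order $1/N$, up to slowly growing factors, were previously achieved for GHZ encoding and related gates [17].

## III. Discussion and outlook

Collective rotations and one-axis twists suffice to attain the OQI, including its constant, at polylogarithmic depth. This carries over to the dead-time-free clock model of Ref. [6]. There the Allan deviation at fixed Ramsey time is proportional to $\Delta\phi/\sqrt{1-(\Delta\phi/\delta)^2}$. By Eq. (3), it converges to that of the optimal clock whenever $1/N\ll\delta\ll1$.

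The result has several limits. The exponent $c$ produced by the proof is large, and so is the atom number at which the guarantee begins. We report no experiment or simulation and claim no better sequence at $N=26$. Gates and detection are ideal. We use rotations about all axes, as in Ref. [7], whereas the experiment used a parity-symmetric subfamily of circuits. Priors of width $\delta\sim1/N$ are not covered.

The minimal depth remains open. The Hamiltonians of Methods M5 and M6 provide explicit targets for variational searches at moderate $N$.

## Methods

We work on the symmetric subspace and set

$$
d=N+1,\qquad h=2/d,\qquad Q=hJ_z .
$$

The eigenvalues $q=hm$ of $Q$ are the midpoints of $d$ equal cells of $[-1,1]$. The letter $C$ denotes absolute constants that may change from line to line. A quantity is *negligible* if it is $O(N^{-k})$ for every fixed $k$. Sections M1–M3 prove Theorem 3, M4–M6 prove Theorem 1, and M7 proves Theorem 2.

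### M1. Multipoles and commutators

Let $\mathcal P_k$ be the space of polynomials in $\mathbf J$ of degree at most $k$. Put $\langle A,B\rangle={\rm tr}(A^\dagger B)/d$, with associated norm $\|A\|_2$. Under the rotations $A\mapsto A^R=RAR^\dagger$, the operator space contains each rank $\ell=0,\dots,N$ exactly once. The space $\mathcal P_k$ is the sum of the ranks $\ell\le k$.

Let $\Pi_\ell$ project onto rank $\ell$, and write $A_\ell=\Pi_\ell A$. For any operator $G$, Schur's lemma gives

$$
\int dR\,\langle G^R,A_\ell\rangle\,G^R=\frac{\|\Pi_\ell G\|_2^2}{2\ell+1}\,A_\ell , \tag{4}
$$

where $dR$ is the normalized Haar measure.

Let $Y_\ell$ be the orthonormal polynomials for the uniform distribution on the grid. Then $Y_\ell(Q)$ has rank $\ell$. For $\ell\le D$ and $d\ge CD^6$, they are close to the Legendre polynomials:

$$
\sup_{[-1,1]}\big|Y_\ell-\sqrt{2\ell+1}\,P_\ell\big|\le CD^5/d . \tag{5}
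$$

Indeed, by Markov's inequality a product of two normalized Legendre polynomials of degree at most $D$ has derivative $O(D^3)$. Their Gram matrix on the grid thus differs from the identity by $O(D^3/d)$ in each entry. Gram–Schmidt orthogonalization gives Eq. (5).

**Lemma 1.** If $A\in\mathcal P_a$ and $B\in\mathcal P_b$, then $\|[A,B]\|\le Ca^6b\,\|A\|\|B\|/d$.

*Proof.* The bound is trivial for $d<Ca^6$, so assume the opposite. Equation (4) with $G=Y_\ell(Q)$ gives

$$
A=\sum_{\ell\le a}(2\ell+1)\int dR\,\langle Y_\ell(Q^R),A\rangle\,Y_\ell(Q^R),
$$

where each inner product has modulus at most $\|A\|$.

Rotating $B$ about a fixed axis produces a trigonometric polynomial of degree $b$ in the angle. Bernstein's inequality therefore gives $\|[X,B]\|\le hb\|B\|$ for $X=Q^R$.

For the Chebyshev polynomials $T_k$ and $U_k$, the three-term recurrence yields

$$
[T_k(X),B]=U_{k-1}(X)[X,B]+2\sum_{i=1}^{k-1}U_{k-1-i}(X)[X,B]T_i(X).
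$$

Since $\|U_n(X)\|\le n+1$, this has norm at most $k^2\|[X,B]\|$. By Eq. (5), the Chebyshev coefficients of $Y_\ell$ are $O(\sqrt\ell)$. Summing over $k\le\ell\le a$ proves the lemma. ∎

To track size and degree together, define

$$
\|A\|_r=\inf\Big\{\sum_k e^{rk}\|A^{(k)}\|:\ A=\sum_kA^{(k)},\ A^{(k)}\in\mathcal P_k\Big\},\qquad 0<r\le2 .
$$

Only terms with $k\ge\ell$ contribute to rank $\ell$, so $\|A_\ell\|_2\le e^{-r\ell}\|A\|_r$. In Lemma 1 use $a^6\le Cr^{-6}e^{ra}$ and $be^{-sb}\le1/s$. For $0<s<r'\le r\le1$ this gives

$$
\|[A,B]\|_{r'-s}\le\frac{C}{r^6sd}\,\|A\|_{2r}\|B\|_{r'} .
$$

Now let $V$ be generated by $K(t)$, with $\int\|K\|_{2r}dt\le\alpha d$. Apply the last bound $n$ times, with $s=r/2n$, to the $n$th term of the Dyson series of $V^\dagger BV$. That term has $\|\cdot\|_{r/2}$ norm at most $(Cn\alpha r^{-7})^n\|B\|_r/n!$. Since $n^n/n!\le e^n$, for $\alpha\le r^7/C$ we obtain

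$$
\|V^\dagger BV-B\|_{r/2}\le Cr^{-7}\alpha\,\|B\|_r . \tag{6}
$$

### M2. Exactly implementable generators

For $1\le\ell\le D$ and $d\ge CD^6$, put $\tau=\ell+\tfrac12$ and $\chi=\tau/d$, and define

$$
G_\ell=\frac1d\,\mathcal T_z(\chi)^\dagger J_x\mathcal T_z(\chi)=\frac1{2d}\,J_+e^{i\tau(2J_z+1)/d}+{\rm h.c.}
$$

For any real $t$ and any rotation $R$, the unitary $e^{-itG_\ell^R}$ is exactly a product of three rotations and two twists.

We first bound the rank-$\ell$ component of $G_\ell$ from below. We have

$$
J_+e^{i\chi(2J_z+1)}=\frac{[e^{i\tau Q},J_+]}{2i\sin\chi},\qquad \|[Y_\ell(Q),J_+]\|_2=\sqrt{\ell(\ell+1)} .
$$

Commutation with $J_+$ preserves rank, and the two terms of $G_\ell$ are orthogonal. Hence $\|\Pi_\ell G_\ell\|_2\ge|\langle Y_\ell(Q),e^{i\tau Q}\rangle|/C$.

By Eq. (5), this inner product differs by $O(D^5/d)$ from

$$
\frac{\sqrt{2\ell+1}}2\int_{-1}^1P_\ell(q)e^{i\tau q}dq=i^\ell\sqrt\pi\,\mathcal J_\tau(\tau),
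$$

where $\mathcal J_\tau$ is the Bessel function. It is classical that $\mathcal J_\tau(\tau)>0$ and that $\tau^{1/3}\mathcal J_\tau(\tau)$ tends to a positive constant [18]. Thus $\|\Pi_\ell G_\ell\|_2\ge\ell^{-1/3}/C$.

Next, truncate the exponential in $G_\ell$ to its first $n$ Taylor terms. This gives a Hermitian element of $\mathcal P_n$, with error at most $\tau^n/n!$. The error is at most $e^{-n}$ for $n\ge12\ell$. Let $\tilde G_\ell$ be the truncation at $n=12D$. Writing it as a telescoping sum that starts at $n=12\ell$ gives

$$
\|G_\ell-\tilde G_\ell\|\le e^{-12D},\qquad\|\tilde G_\ell\|_r\le Ce^{12r\ell}\quad(r\le\tfrac12). \tag{7}
$$

The lower bound on the rank-$\ell$ component also holds for $\tilde G_\ell$, with a larger $C$.

For $G=\tilde G_\ell$, the integrand in Eq. (4) contains only Wigner functions of rank at most $24D$. A product rule in the Euler angles, Gaussian in the cosine of the polar angle and equispaced in the other two, integrates it exactly. This rule has $O(D^3)$ nodes $R_i$ and positive weights. For Hermitian $A$ we therefore have

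$$
A_\ell=\sum_ic_{\ell i}\,\tilde G_\ell^{R_i},\qquad c_{\ell i}\in\mathbb R,\qquad\sum_i|c_{\ell i}|\le C\ell^{4/3}\|A_\ell\|_2 . \tag{8}
$$

### M3. Iterative compilation

**Lemma 2.** Let $r\le1$, $D=\lceil(\ln d)^2/r\rceil$ and $d\ge CD^6$. Let $U$ be generated by $H(t)$, with $\int\|H\|_r\,dt\le\epsilon d$ and $\epsilon\le r^{10}/C$. Then $U=\mathcal WU'$, up to a global phase and a negligible error. Here $\mathcal W$ is a circuit of $O(D^4)$ gates whose twists satisfy $|\chi|\le2D/d$, and $U'$ is generated by a Hamiltonian $H'$ with

$$
\int\|H'\|_{r/100}\,dt\le Cr^{-13}\epsilon^2d .
$$

*Proof.* Put $A=\int H\,dt$, so that $\|A_\ell\|_2\le e^{-r\ell}\epsilon d$. The component $A_0$ is a scalar. Since $\|A_\ell\|\le\sqrt d\,\|A_\ell\|_2$, the tail $A_>=\sum_{\ell>D}A_\ell$ satisfies

$$
\|A_>\|_{r/24}\le d^{3/2}e^{-(\ln d)^2/2}\,\epsilon d .
$$

Expand the components with $1\le\ell\le D$ by Eq. (8).

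Define $K(t)$ by running $H(t)$, then $-A_0-A_>$ for unit time, and then each $-c_{\ell i}\tilde G_\ell^{R_i}$ for unit time. By construction $\int K\,dt=0$. Equations (7) and (8) give

$$
\int\|K\|_{r/24}\,dt\le C\epsilon d\Big(1+\sum_\ell\ell^{4/3}e^{-r\ell/2}\Big)\le Cr^{-3}\epsilon d .
$$

Let $U'$ be the propagator of $K$. Let $\mathcal W$ be the product, in reverse order, of the unitaries $\exp(-ic_{\ell i}G_\ell^{R_i})$. Dropping $A_>$ and replacing $\tilde G_\ell$ by $G_\ell$ cause negligible errors, so $U=\mathcal WU'$ in the stated sense.

Finally, let $V_\lambda(t)$ be generated by $\lambda K(t)$, and let $V_\lambda$ be its final value. Duhamel's formula and $\int K\,dt=0$ give

$$
i\partial_\lambda V_\lambda=V_\lambda L(\lambda),\qquad L(\lambda)=\int\big[V_\lambda(t)^\dagger K(t)V_\lambda(t)-K(t)\big]dt .
$$

Hence $U'=V_1$ is generated by $H'(t)=L(1-t)$ on $[0,1]$. Equation (6), with $r/48$ in place of $r$ and $\alpha=Cr^{-3}\epsilon$, gives $\|L(\lambda)\|_{r/96}\le Cr^{-13}\epsilon^2d$. ∎

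*Proof of Theorem 3.* Set $r_0=1/\Lambda$, so that $\|H\|_{r_0}\le e\|H\|$. Let $C_1\ge1$ bound the constants in Lemma 2. Divide the evolution into $O(\Lambda^{14})$ intervals, each with

$$
y_0:=100^{13}C_1r_0^{-13}\epsilon_0\le1/e .
$$

On each interval apply Lemma 2 repeatedly, with $r_n=100^{-n}r_0$. The quantities $y_n=100^{13}C_1r_n^{-13}\epsilon_n$ satisfy $y_{n+1}\le y_n^2$, so the smallness condition persists.

After $n=\lceil2\log_2\ln d\rceil$ steps, the remaining propagator is within $d\,e^{-(\ln d)^2}$ of the identity and can be dropped. At every step $1/r_n\le C\Lambda(\ln d)^{14}$. Thus every $D$, the gate count, and $d$ times the total twisting angle are bounded by a fixed power of $\Lambda$. Choosing $c_1$ large ensures $d\ge CD^6$ throughout. The accumulated error is negligible. ∎

### M4. Phase-space description

In M4–M6, "poly" denotes a quantity bounded by $\eta^{-k}$ for some absolute constant $k$. The constant $c$ of Theorem 1 is chosen last, larger than a fixed multiple of all such $k$.

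A function is *regular* if $\sup|\partial^\alpha f|\le{\rm poly}^{1+|\alpha|}(|\alpha|!)^2$ for all $\alpha$, with one fixed poly. These Gevrey bounds are preserved by products and compositions. A *cutoff* is a regular function with values in $[0,1]$. Cutoffs with transition regions of width $1/{\rm poly}$ can be built from $e^{-1/x}$.

Integration by parts shows that the Fourier coefficients of a regular periodic function are at most ${\rm poly}\cdot\exp(-\sqrt{|k|}/{\rm poly})$ at frequency $k$. Since $\ln N\le1/\eta$, truncating the series at frequency poly causes a negligible error.

We represent states by functions $\psi(q)$ on the grid, extended with period 2, with $\|\psi\|^2=h\sum_q|\psi(q)|^2$. A function $f(q,p)=\sum_lf_l(q)e^{i\pi lp}$ on the torus $[-1,1]^2$ defines the Weyl operator

$$
(\hat f\psi)(q)=\sum_lf_l(q+lh/2)\,\psi(q+lh). \tag{9}
$$

It is Hermitian for real $f$. The effective Planck constant is $\hbar=h/\pi$.

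The operators $W_{kl}$ associated with $e^{i\pi(kq+lp)}$ are unitary and obey

$$
[W_{kl},W_{k'l'}]=2i\sin\!\big[\tfrac{\pi h}2(k'l-kl')\big]\,W_{k+k',l+l'} .
$$

Let $\{f,a\}=\partial_pf\,\partial_qa-\partial_qf\,\partial_pa$. The inequality $|\sin x-x|\le|x|^3/6$ then gives

$$
\Big\|\tfrac i\hbar[\hat f,\hat a]-\widehat{\{f,a\}}\Big\|\le Ch^2\|f\|_{C^6}\|a\|_{C^6} . \tag{10}
$$

This is the standard estimate behind Egorov's theorem on the quantized torus [19].

**Lemma 3.** Let $f$ be real and regular, and let it vanish for $|q|\ge1-\eta^2/2$. Then $\|\hat f\|\le{\rm poly}$, and $\hat f$ is negligibly close to a Hermitian element of $\mathcal P_{\rm poly}$.

*Proof.* The norm bound follows by summing Fourier coefficients. A regular periodic function of $Q$ is negligibly close to a polynomial of degree poly: truncate its Fourier series, and then the Taylor series of each exponential.

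The lowering operator acts as

$$
(hJ_-\psi)(q)=\sqrt{1-(q+h/2)^2}\;\psi(q+h).
$$

Take a cutoff $\kappa$ equal to 1 for $|q|\le1-\eta^2/4$ and to 0 for $|q|\ge1-\eta^2/8$. The function $\kappa(q)/\sqrt{1-q^2}$ is regular. Hence the contraction

$$
(Z\psi)(q)=\kappa(q+h/2)\,\psi(q+h)
$$

is negligibly close to $\mathcal P_{\rm poly}$.

Truncate Eq. (9) to $|l|\le{\rm poly}$, so that $|l|h\ll\eta^2$. By the support condition, the term with index $l\ge0$ equals $f_l(Q+lh/2)Z^l$ exactly. The terms with $l<0$ are the adjoints of these. Substituting the polynomial approximations and taking the Hermitian part proves the lemma. ∎

By Lemma 3 and Theorem 3, evolution under such Hamiltonians $\hat f_t/\hbar$ for a time poly can be implemented to error $O(N^{-10})$. The circuit has poly gates and total twisting angle ${\rm poly}/N$.

### M5. Entangling sequence

Let $\gamma_\sigma$ be the centred Gaussian density of width $\sigma$. We prescribe a path of real amplitudes $u_t(q)$ and velocities $v_t(q)$ that solve the transport equation

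$$
\partial_tu=-vu'-\tfrac12v'u . \tag{11}
$$

For positive $u$, this is the continuity equation for $u^2$. The path has three stages.

*Stage 1: removing the binomial correction.* Put $x=q\sqrt d$ and $\sigma_0=d^{-1/2}$. For $0\le t\le1$, set

$$
u_t=\sqrt{\gamma_{\sigma_0}}\Big[1-(1-t)\frac{x^4-3}{24d}\Big],\qquad v=\frac{q^3}{12}+\frac q{4d}.
$$

For $|x|\le\ln d$, Stirling's series gives

$$
\binom N{N/2+m}\propto\exp\!\Big[-\frac{x^2}2-\frac{x^4}{12d}+O\Big(\frac{\rm poly}{d^2}\Big)\Big].
$$

The remaining tails are negligible, and $x^4-3$ has Gaussian mean zero. Hence $u_0$ is within ${\rm poly}/d^2$ of the initial coherent state.

The right side of Eq. (11), applied to $\sqrt{\gamma_{\sigma_0}}$, equals $\sqrt{\gamma_{\sigma_0}}\,(x^4-3)/24d$. Thus Eq. (11) holds in this stage up to a residual of norm $O(d^{-2})$.

*Stage 2: dilation.* Take $v=q$ and $u_t=\sqrt{\gamma_{\sigma_0e^t}}$ until the width reaches $\sigma=\eta^2$. This solves Eq. (11) exactly and takes a time of at most $\ln d$.

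*Stage 3: shaping.* Let $w(s)=\cos^2(\pi s/2)$ on $[-1,1]$. For $0\le t\le1-2\eta$, set

$$
u_t(q)^2=\int\gamma_\sigma(q-ts)\,w(s)\,ds,\qquad v_t(q)=\frac{\int s\,\gamma_\sigma(q-ts)\,w(s)\,ds}{u_t(q)^2}.
$$

Differentiating under the integral verifies Eq. (11). This choice of velocity is familiar from stochastic interpolants [20].

To bound derivatives, replace $q$ by $q+i\zeta$ with $|\zeta|\le\sigma^2$. Both integrands acquire a common $s$-independent factor of modulus at most $e^{\sigma^2/2}$, and a phase $e^{i\zeta ts/\sigma^2}$ whose argument lies in $[-1,1]$. The denominator therefore has no zeros in this strip, and

$$
|v_t(q+i\zeta)|\le1/\cos1,\qquad|u_t(q+i\zeta)|\le2u_t(q).
$$

By Cauchy's estimates, $v_t$ is regular and each fixed derivative of $u_t$ is bounded by poly.

In all three stages, $\|u_t^{(n)}\|_{L^2}\le{\rm poly}\cdot d^{n/2}$ for $n\le6$. The amplitudes and these derivatives are negligible for $|q|\ge1-3\eta/2$, because their tails are bounded by ${\rm poly}\cdot e^{-1/(C\eta^2)}$.

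*The Hamiltonian.* Take a cutoff $\kappa_1$ equal to 1 for $|q|\le1-\eta$ and to 0 for $|q|\ge1-\eta/2$. Define

$$
f_t(q,p)=\kappa_1(q)\,v_t(q)\,\frac{8\sin\pi p-\sin2\pi p}{6\pi}. \tag{12}
$$

Lemma 3 applies to $f_t$. By Eq. (9), $(i/\hbar)\hat f_tu_t$ is the five-point central difference, with step $h$, of the function

$$
z\mapsto(\kappa_1v_t)(q+z/2)\,u_t(q+z)
$$

at $z=0$. Up to negligible terms, the exact derivative is $v_tu_t'+v_t'u_t/2$. The difference formula has error at most $Ch^4$ times the largest fifth derivative on $|z|\le2h$.

We pass from $L^2$ norms to grid norms by the Sobolev inequality

$$
h\sum_q\sup_{|z|\le2h}|F(q+z)|^2\le C\big(\|F\|_{L^2}^2+h^2\|F'\|_{L^2}^2\big).
$$

It follows that

$$
\|\partial_tu_t+(i/\hbar)\hat f_tu_t\|\le{\rm poly}\cdot h^4d^{5/2}\le{\rm poly}\cdot d^{-3/2}.
$$

By Duhamel's formula, evolution under $\hat f_t/\hbar$ prepares the final amplitude up to an error ${\rm poly}\cdot d^{-3/2}$.

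Let $u$ be this final amplitude, cut off to $|q|\le1-\eta$ at negligible cost. The Fisher information of a density $\rho$ is $4\|(\sqrt\rho)'\|_{L^2}^2$, and convolution does not increase it. Since $\|(\sqrt w)'\|_{L^2}=\pi/2$, we have, up to a negligible term,

$$
\|u'\|_{L^2}\le\frac{\pi}{2(1-2\eta)} . \tag{13}
$$

### M6. Decoding sequence

*The classical flow.* On the square $[-1,1]^2$, let

$$
E(q,p)=1-(1-q^2)(1-p^2).
$$

Its Hamiltonian flow $\Psi_s$ obeys $\dot q=2p(1-q^2)$ and $\dot p=-2q(1-p^2)$, and it preserves the square. Each level $0<E<1$ is a single closed orbit, on which $\dot q^2=4(E-q^2)(1-q^2)$. The passage from $(0,\sqrt E)$ to $(\sqrt E,0)$ therefore takes the time

$$
t_*(E)=\frac12\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{1-E\sin^2\vartheta}} .
$$

The rotation $(q,p)\mapsto(p,-q)$ commutes with the flow and agrees with $\Psi_{t_*(E)}$ at the point $(0,\sqrt E)$. The two maps thus agree on the entire orbit.

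Choose a cutoff $\kappa_E(e)$ equal to 1 for $e\le1-2\eta^2$ and to 0 for $e\ge1-\eta^2$. Define

$$
F(q,p)=\int_{E(q,p)}^1\kappa_E(e)\,t_*(e)\,de,\qquad U=e^{-i\hat F/\hbar}. \tag{14}
$$

The function $t_*$ is analytic in the unit disc and is bounded there by $C(1-|e|)^{-1/2}$. Hence $F$ is regular. It vanishes when $|q|$ or $|p|$ exceeds $1-\eta^2/2$, so Lemma 3 applies.

The flow of $F$ is $\Phi_t=\Psi_{-t\kappa_E(E)t_*(E)}$. If $|q|,|p|\le1-\eta$, then $1-E\ge2\eta^2$, and so

$$
\Phi_1(q,p)=(-p,q). \tag{15}
$$

By Gronwall's inequality, derivatives of $\Psi_s$ of any fixed order are at most $Ce^{C|s|}$. On the support of $\kappa_E$ we have $t_*\le C\ln(1/\eta)$. The derivatives of $\Phi_t$ of any fixed order are therefore bounded by poly for $0\le t\le1$.

For regular $a$, differentiate $e^{it\hat F/\hbar}\,\widehat{a\circ\Phi_{1-t}}\,e^{-it\hat F/\hbar}$ in $t$ and apply Eq. (10). This gives

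$$
\big\|U^\dagger\hat aU-\widehat{a\circ\Phi_1}\big\|\le{\rm poly}\cdot h^2 . \tag{16}
$$

*Proof of Theorem 1.* Put $y=\phi/\pi$, so that $|y|\le1-2\eta$. Let $\psi_\phi(q)=e^{-i\phi q/h}u(q)$ on the grid. The estimator corresponds to the observable $\pi Q$, so we must bound $\pi\|(Q-y)U\psi_\phi\|$.

The function $q-y$ is discontinuous on the torus, so we dominate it by a regular one. Take $\kappa_1$ as in M5. Take a cutoff $\kappa_2$ that equals 1 for $|q|\le1-\eta/2$ and vanishes near $\pm1$. Set

$$
a(q)=(q-y)\kappa_2(q)+2i\,[1-\kappa_1(q)] .
$$

Where $\kappa_2=1$, the real part of $a$ is $q-y$. Elsewhere its imaginary part is 2. Thus $|a(q)|\ge|q-y|$ on $[-1,1]$. With $b=a\circ\Phi_1$, Eq. (16) gives

$$
\|(Q-y)U\psi_\phi\|\le\|\hat aU\psi_\phi\|\le\|\hat b\,\psi_\phi\|+{\rm poly}\cdot h^2 .
$$

We now evaluate $\hat b\,\psi_\phi$ by Eq. (9). Terms with $|l|h>\eta$ contribute at most ${\rm poly}\cdot h^2$, by the smoothness of $b$. The other terms are unaffected by the periodic boundary, because $u$ is supported in $|q|\le1-\eta$. Taylor expansion in $lh$ then gives, uniformly in $q$,

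$$
\begin{aligned}
e^{i\phi q/h}(\hat b\,\psi_\phi)(q)&=\sum_le^{-i\pi ly}\,b_l(q+lh/2)\,u(q+lh)+O({\rm poly}\cdot h^2)\\
&=\Big[bu-i\hbar\big(\partial_pb\;u'+\tfrac12\partial_q\partial_pb\;u\big)\Big]_{p=-y}+O({\rm poly}\cdot h^2).
\end{aligned}
$$

By Eq. (15), $b=-p-y$ for $q$ in the support of $u$ and $p$ near $-y$. The bracket therefore equals $i\hbar u'(q)$. The grid norm of $u'$ is at most $\|u'\|_{L^2}+{\rm poly}\cdot h$, so Eq. (13) yields

$$
\pi\|(Q-y)U\psi_\phi\|\le\frac{\pi}{(1-2\eta)d}+{\rm poly}\cdot h^2 .
$$

Let $\mathcal U_{\rm En}$ and $\mathcal U_{\rm De}$ be the circuits that M4 provides for Eqs. (12) and (14). Since $\|\pi Q-\phi\|\le2\pi$, the errors of preparation and compilation add at most ${\rm poly}\cdot d^{-3/2}$ to $\sqrt{\rm MSE}$. For $c$ large enough, all error terms together are below $\eta/N$. This proves Eq. (2). ∎

### M7. Bounds on the Bayesian mean squared error

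The following bound is a variant of the band-limiting argument of Ref. [3].

**Lemma 4.** Let $f^2$ be a prior density supported in $[-1,1]$, with $f$ real and $\xi=\|f'\|_{L^2}/N\le1$. Every $N$-atom interferometer satisfies

$$
\Big(\int f^2\,{\rm MSE}\,d\phi\Big)^{1/2}\ge\frac\pi N\,\big(1-C\xi^{1/3}\big).
$$

*Proof.* Clip the estimate to $[-1,1]$, purify the probe $\psi$, and dilate the measurement. The estimate is then a bounded Hermitian observable $M$.

The Fourier transform of $f(\phi)e^{-i\phi J_z}\psi$ is $\Xi(\omega)=\sum_m\tilde f(\omega-m)\psi_m$, where $\psi_m$ is the component of $\psi$ with $J_z=m$. By Plancherel's theorem, the averaged MSE equals $\|\partial_\omega(e^{-i\omega M}\Xi)\|^2_{L^2}$. This is at least $\|\nu'\|^2_{L^2}$, where $\nu(\omega)=\|\Xi(\omega)\|$.

The density $\nu^2=\sum_m\|\psi_m\|^2|\tilde f(\omega-m)|^2$ has mass $T\le(N\xi/B)^2$ outside $|\omega|\le N/2+B$, by Chebyshev's inequality. Multiply $\nu$ by a function that falls linearly from 1 at $|\omega|=N/2+B$ to 0 at $|\omega|=N/2+2B$. Wirtinger's inequality for the product gives

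$$
\|\nu'\|_{L^2}\ge\frac{\pi\sqrt{1-T}}{N+4B}-\frac{\sqrt T}B .
$$

Now choose $B=N\xi^{1/3}$. ∎

*Proof of Theorem 2(b).* The outcome distribution depends on $\phi$ only through $\theta$. Every interferometer therefore satisfies

$$
(\Delta\phi)^2=\mathcal S+\mathbb E\,[\phi_{\rm est}-g(\theta)]^2 . \tag{17}
$$

We first collect properties of $g$ and $\mathcal S$. Let $\bar P(\theta)=\sum_nP_\delta(\theta+2\pi n)$. Then

$$
g=-\delta^2\bar P'/\bar P,\qquad g'=1-{\rm Var}(\phi|\theta)/\delta^2\le1 .
$$

The wrapped Gaussian $\bar P$ is even and decreases on $[0,\pi]$. Hence $g$ is odd and $0\le g(\theta)\le\theta$ on $[0,\pi]$. Comparing each term of $\bar P$ with the term $n=0$ gives

$$
|g(\theta)-\theta|+{\rm Var}(\phi|\theta)\le Ce^{-2\pi(\pi-|\theta|)/\delta^2}. \tag{18}
$$

In particular, $|g'|\le C/\delta^2$.

For $\pi-\delta^2/10\le\theta\le\pi$, the values $\theta$ and $\theta-2\pi$ both have conditional probability at least $1/C$. Hence

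$$
\mathcal S\ge\delta^2P_\delta(\pi)/C\ge\delta\,e^{-\pi^2/2\delta^2}/C . \tag{19}
$$

Consider the edge region $|\theta|>(1-2\eta)\pi$, where Theorem 1 does not apply. If $\delta^2\ge1/\ln N$, then $\eta/\delta^2\le1/\ln N$. The probability of the region is then at most $C\eta P_\delta(\pi)\le C\mathcal S/\ln N$. If $\delta^2\le1/\ln N$, its probability is $O(N^{-4})$. Since $|g|\le\pi$, the edge contributes $O(\mathcal S/\ln N+N^{-4})$ to Eq. (17) for our circuit.

*Case $\delta^2\ge3/\ln N$.* Away from the edge, Theorem 1 and the bound on $g'$ give a contribution $O((\ln N)^2/N^2)$. By Eq. (19), $\mathcal S\ge N^{-\pi^2/6}/(C\sqrt{\ln N})$, and $\pi^2/6<2$. Our circuit thus achieves $\mathcal S\,[1+O(1/\ln N)]$, while no interferometer does better than $\mathcal S$. Since $\pi^2/N^2=O(\mathcal S/\ln N)$, Eq. (3) follows.

*Case $\delta^2\le3/\ln N$.* We claim that

$$
|g(\theta')-g(\theta)|\le|\theta'-\theta|\qquad\text{for }|\theta|\le1,\ |\theta'|\le\pi .
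$$

For $|\theta'|\le2$ this holds because Eq. (18) gives $|g'|\le1$ there. For $\theta'>2$ it follows from $-1\le g(\theta')-g(\theta)\le\theta'-\theta$. The case $\theta'<-2$ is symmetric.

By Theorem 1, the region $|\theta|\le1$ therefore contributes at most $(1+3\eta)^2\pi^2/N^2$. The remaining region away from the edge contributes at most

$$
C\delta^{-4}e^{-1/2\delta^2}N^{-2}=O(N^{-2}/\ln N).
$$

This proves the upper bound in Eq. (3).

For the lower bound, apply Lemma 4 with $f\propto\sqrt{P_\delta}\,\cos(\pi\theta/2)$ on $[-1,1]$. Then $\bar P\ge(1-O(\delta^2))f^2$ and $\|f'\|_{L^2}=O(1/\delta)$. On this interval, Eq. (18) gives $|g(\theta)-\theta|=O(N^{-4})$. For any interferometer, the last term of Eq. (17) is thus at least

$$
\frac{\pi^2}{N^2}\Big[1-O\Big(\frac1{\ln N}+\frac1{(N\delta)^{1/3}}\Big)\Big].
$$

This proves the matching lower bound. ∎

*Proof of Theorem 2(a).* Put $\delta_*=\pi/(2\sqrt{\ln N})$. With the linear estimator, the phases $|\phi|>(1-2\eta)\pi$ contribute at most

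$$
\int_{|\phi|>(1-2\eta)\pi}(\pi+|\phi|)^2P_{\delta_*}(\phi)\,d\phi=O(\delta_*/N^2).
$$

Theorem 1 therefore gives $\Delta\phi/\delta_*\le(2+o(1))\sqrt{\ln N}/N$.

For the OQI, fix $\varepsilon>0$ and consider three ranges.

- For $\delta\ge(1+\varepsilon)\delta_*$, Eq. (19) gives $\mathcal S/\delta^2\ge N^{-2/(1+\varepsilon)^2}/C\gg(\ln N)/N^2$.
- For $(\ln N)/N\le\delta\le(1+\varepsilon)\delta_*$, part (b) gives $\Delta\phi_{\rm OQI}/\delta\ge(2-o(1))\sqrt{\ln N}/[(1+\varepsilon)N]$.
- For $\delta\le(\ln N)/N$, van Trees' inequality [21] gives $(\Delta\phi_{\rm OQI}/\delta)^2\ge1/(1+N^2\delta^2)\ge1/(1+\ln^2N)$.

Letting $\varepsilon\to0$ completes the proof. ∎

### M8. Minimal twisting angle

The following is a collective-spin case of a known speed limit [22]. Let

$$
\mathcal V=\sum_a{\rm Var}\,J_a=\tfrac N2\big(\tfrac N2+1\big)-|\langle\mathbf J\rangle|^2 .
$$

This quantity starts at $N/2$ and is invariant under rotations. At any instant during a twist, choose the transverse axes so that $\langle J_y\rangle=0$. Then

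$$
|d\mathcal V/d\chi|=4\,|\langle J_x\rangle\,{\rm Cov}(J_y,J_z)|\le N\mathcal V .
$$

After a total twisting angle $\Theta$ we therefore have ${\rm Var}\,J_z\le(N/2)e^{N\Theta}$.

For a fixed smooth prior, van Trees' inequality gives $(\Delta\phi)^2\ge1/[4\,{\rm Var}\,J_z+O(1)]$. An error $O(1/N)$ on a fixed interval thus requires $\Theta\ge(\ln N-O(1))/N$.
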